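# Bracketing Superfluidity beyond Mean Field with Quantum Vortex Necklaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex necklace in one component of a Bose mixture drags the other component and so measures its superfluid fraction. Mean-field simulations have placed this fraction between Leggett's bounds, but the lower of these bounds fails for correlated bosons. We prove a bracket that holds at any atom number and interaction strength. Its upper edge is fixed by the density, and its width by the condensate depletion and the excess kinetic energy. A second inequality applies at the finite rotation frequency of the necklace and allows for thermal excitations and entanglement between the components. The constants in both inequalities are optimal, and both reduce to an equality in Gross-Pitaevskii theory. We also show that the Leggett expressions used so far can fail in a wide annulus even at mean-field level, give valid replacements, and find a strictly positive floor for the superfluid fraction of localized states.

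---

*Introduction. —* Condensation is a property of the one-body density matrix of a Bose gas at rest. Superfluidity concerns its response to motion, and is quantified by the reduction of the moment of inertia below the classical value [1,2]. Neither the condensate fraction nor the density profile determines this response in general. It is therefore natural to ask which static quantities can guarantee it.

Leggett obtained an upper and a lower bound on the superfluid fraction that are evaluated from the density alone [1,3]. Saslow tightened the upper one by optimizing a one-body phase [4]. These estimates have been tested in optical lattices [5], and Rabec *et al.* recently implemented Saslow's method in two dimensions, noting that it is exact in mean-field linear response [6]. Richaud and Massignan proposed to replace the lattice by a rotating vortex necklace in a second condensate. Their Gross-Pitaevskii (GP) simulations gave a superfluid fraction lying between Leggett's bounds [7].

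Beyond mean field, only the upper half of this bracket survives. The lower bound is regarded as heuristic [7,8], and quantum Monte Carlo calculations violate it: a pinned Mott insulator has no superfluid response although its density suggests a fraction of about 0.83 [9]. Superfluidity has been proved in the GP limit of infinitely many atoms, for flow along a symmetry direction [10] and for one-dimensional potentials [11].

In this work we supply the missing lower half. We show that the true superfluid fraction can fall below Saslow's value only by an explicit amount, which is determined by the one-body density matrix. To our knowledge, no such bound was available. We also prove a companion result for the finite frequency at which a necklace actually rotates. All results are analytical, and the proofs are given in the End Matter.

*Necklace-driven rotation. —* We use the geometry of Ref. [7], a planar annulus $R_1<r<R_2$ with hard walls. Component $a$, of atomic mass $m_a$, carries $N_v$ vortices on the circle $r_0=\sqrt{R_1R_2}$. In the protocol of Ref. [7] they precess at $|\Omega|=\hbar/(2m_ar_0^2)$.

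The probed component $b$ has $N$ atoms of mass $m$, angular momentum $L$ and finite kinetic energy $T$. Its density $n$ is continuous and positive inside the annulus. With $M=\int nr^2\,d^2r$, we define

$$
f(\Omega)=1-\frac{L}{m\Omega M},\qquad f=\lim_{\Omega\to0}f(\Omega). \tag{1}
$$

The superfluid fraction is $f$, whereas the necklace measures $f(\Omega)$. We treat both, because the rotation is not slow: $m|\Omega|r_0^2/\hbar\approx0.85$ for the $^{23}$Na–$^{39}$K mixture of Ref. [7].

Let $\mathbf w=\hat{\mathbf z}\times\mathbf r$. The rotational form of Saslow's functional is

$$
f_n=\frac{F[n]}{M},\qquad F[n]=\min_\chi\int n\,|\mathbf w-\nabla\chi|^2\,d^2r, \tag{2}
$$

where $\chi$ is single valued. We write $\mathbf v=\mathbf w-\nabla\chi$ for the minimizing field. It solves the linear equation $\nabla\cdot(n\mathbf v)=0$ and depends only on the density.

To describe correlations, write the normalized state as $\Psi(\mathbf r,X)$. Here $\mathbf r$ is the position of one $b$ atom, and $X$ collects all other variables, including a purifying system if the state is mixed. Choose the orbital $\phi=\sqrt{n/N}\,e^{i\varphi}$, where $\varphi$ is any single-valued phase with $\int n|\nabla\varphi|^2d^2r<\infty$. Set

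$$
u=\frac{\Psi}{\phi},\qquad c(X)=\int\phi^*\Psi\,d^2r,
$$

$$
n_d=n\int dX\,|u-c|^2,\qquad K=\int dX\!\int n\,|\nabla u|^2\,d^2r. \tag{3}
$$

Then $n_d$ is the density of atoms outside the orbital $\phi$. For $\varphi=0$, one has $K=2mT/\hbar^2-\int|\nabla\sqrt n|^2d^2r$, so $K$ measures the kinetic energy in excess of that of a pure condensate with the same density. Our bounds involve the two dimensionless numbers

$$
\epsilon=\frac{4R_2^4K}{M},\qquad \delta=\frac1M\int n_d\,|\mathbf v|^2\,d^2r. \tag{4}
$$

The second is a depletion weighted by the flow. Both depend on the state only through the one-body density matrix of component $b$.

*Bracketing the superfluid fraction. —* We first treat the necklace as a prescribed potential and keep all correlations within component $b$.

**Theorem 1.** Let $\Psi>0$ be the ground state of $H=\sum_i\mathbf p_i^2/2m+U(\mathbf r_1,\dots,\mathbf r_N)$ in the annulus, where $U$ is any real, bounded, permutation-symmetric potential. Take $\varphi=0$. The response to the perturbation $-\Omega\hat L_z$ satisfies

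$$
f_n-\min\left\{\epsilon,\ \pi\sqrt{\epsilon\delta}\right\}\ \le\ f\ \le\ f_n. \tag{5}
$$

Neither of the coefficients $1$ and $\pi$ can be reduced, even for states with the $N_v$-fold symmetry of the necklace.

The potential $U$ contains the lattice $g_{ab}|\psi_a|^2$ created by component $a$, together with interactions of any strength and range. The upper bound is Saslow's, and the lower bound is our main result. It needs no information about excited states.

The content of Eq. (5) is clearest for a thin ring of uniform density. Let $N_0$ atoms have zero angular momentum, and let $\hbar^2\overline{\ell^2}$ be the mean square angular momentum of one atom. Then $\delta=1-N_0/N$ and $\epsilon=4\overline{\ell^2}$, so

$$
f\ \ge\ 1-2\pi\sqrt{(1-N_0/N)\,\overline{\ell^2}}. \tag{6}
$$

The momentum distribution of the gas at rest can thus certify its superfluidity. The condensate fraction alone cannot: the End Matter constructs ground states with $N_0/N$ arbitrarily close to one and $f$ arbitrarily close to zero.

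The same argument justifies mean-field calculations of $f$.

**Corollary.** Consider a sequence of such ground states in a fixed annulus. Suppose that $T/N$ stays bounded and that the fraction of atoms in a fixed orbital $\phi_0$ tends to one, where $\phi_0$ is smooth and positive inside the annulus. Then $f\to F[\phi_0^2]/\int\phi_0^2r^2d^2r$.

Here $\Omega\to0$ is taken first, as Eq. (1) requires, and the density may have any two-dimensional pattern.

At finite frequency we can drop both the ground-state assumption and the classical treatment of component $a$.

**Theorem 2.** Consider any state of the mixture, pure or mixed, in which the density of $b$ rotates rigidly at $\Omega\neq0$. Then

$$
|f(\Omega)-f_n|\ \le\ \frac{\hbar}{2m|\Omega|R_2^2}\sqrt{\epsilon\delta}, \tag{7}
$$

with all quantities evaluated in the rotating state. The constant is optimal. At the necklace frequency, the prefactor equals $m_aR_1/(mR_2)$.

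Consider a rigidly rotating solution of the coupled GP equations in which $b$ has neither vortices nor circulation. Taking $\varphi$ to be the phase of $\psi_b$ gives $\epsilon=\delta=0$, and hence

$$
f(\Omega)=f_n \tag{8}
$$

for every $g_{ab}$, $N_v$ and $\Omega$, with the back-action on the necklace included. This replaces the numerical bracket of Ref. [7] by an equality. Versions of Eq. (8) are known in linear response [4,6] and for one-dimensional rings at finite velocity [12]. Equation (7) bounds its error when mean-field theory is not exact.

A rough estimate, which plays no part in the proofs, indicates the size of these errors. The parameters of Ref. [7] are $R_1=20\,\mu$m, $R_2=50\,\mu$m, axial length $d_z=0.5\,\mu$m, mean density $\bar n\approx0.76\,\mu\mathrm m^{-2}$ and coupling $\tilde g=mg_{bb}/\hbar^2\approx4\times10^{-3}$. For weak $g_{ab}$, uniform Bogoliubov theory with momentum cutoff $1/d_z$ gives

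$$
\delta\approx\frac{\tilde g}{4\pi},\qquad \frac KN\approx\frac{\tilde g^2\bar n}{2\pi}\ln\frac{1}{d_z\sqrt{\tilde g\bar n}}.
$$

Thus $\delta\approx3\times10^{-4}$ and $\epsilon\approx0.13$. The width of the bracket (5) is then about $0.02$, and the error in Eq. (7) is about $0.002$.

*Finite width and residual superfluidity. —* The Leggett expressions used in Ref. [7] are

$$
f^-=\frac{4\pi^2}{N}\int\frac{r\,dr}{\int d\theta/n},\qquad f^+=\frac{4\pi^2}{N\int d\theta/\mu_1}, \tag{9}
$$

where $\mu_k(\theta)=\int n\,r^k\,dr$. They do not account for the variation of the lever arm across the annulus. The bounds valid at any width are $\tilde f^-\le f_n\le\tilde f^+$, with

$$
\tilde f^-=\frac{4\pi^2}{M}\int\frac{r^3\,dr}{\int d\theta/n},
$$

$$
\tilde f^+=\frac1M\left[\int\Big(\mu_3-\frac{\mu_1^2}{\mu_{-1}}\Big)d\theta+\frac{\big(\int d\theta\,\mu_1/\mu_{-1}\big)^2}{\int d\theta/\mu_{-1}}\right]. \tag{10}
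$$

These reduce to Eq. (9) for a thin ring. Inserted in Eq. (5) or (7), they give many-body brackets with $f_n$ replaced by explicit integrals.

The first term of $\tilde f^+$ persists when the density breaks into separate peaks. So does part of the response itself, since

$$
f_n\ge\frac{N^2}{M\int|\nabla\sqrt n|^2d^2r},\qquad f\ge\frac{\hbar^2N^2}{2mMT}. \tag{11}
$$

The second inequality holds for every ground state covered by Theorem 1, however strongly correlated.

For smooth condensed peaks of size $\xi$ trapped in the vortex cores, this floor is of order $\xi^2/r_0^2$. The fraction (1) therefore stays positive when transport around the ring stops. The residue comes from irrotational flow within each peak, an effect previously noted for dipolar droplets [13].

Both expressions in Eq. (9) can fail for GP ground states. Let $\sigma(r)$ be the normalized lowest mode of the annulus, and take

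$$
n=N\sigma^2(r)\,[1+\eta\cos N_v\theta],\qquad 0<\eta<1. \tag{12}
$$

For constant $\eta$, the value $f^+=\sqrt{1-\eta^2}$ tends to zero as $\eta\to1$. The floor (11) stays bounded away from zero, so eventually $f_n>f^+$. If instead $\eta$ grows with $r$, then $f_n<f^-$ for large $N_v$. These are not the profiles simulated in Ref. [7], but they show that the bracketing reported there does not hold in general.

*Conclusions. —* We have bounded the superfluid fraction of an interacting Bose gas from both sides using only its one-body density matrix, with optimal constants. For the vortex-necklace protocol, the density determines the measured fraction exactly in GP theory, and Eq. (7) controls the corrections from quantum and thermal fluctuations.

The results have three limitations. First, at fixed density $\epsilon$ grows as the square of the ring size, so Eq. (5) is informative for mesoscopic, well-condensed samples and not in the thermodynamic limit. Second, the states that saturate Eq. (5) require many-body potentials, and stronger bounds may hold for short-range pair interactions. Third, Eq. (7) assumes rigid rotation, so it applies only before the necklace breaks up. A lower bound at finite temperature that remains useful as $\Omega\to0$ is an open problem.

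---

## End Matter

### Decomposition of the rigid flow

For vector fields, write $(\mathbf y,\mathbf y')=\int n\,\mathbf y\cdot\mathbf y'\,d^2r$, with norm $\|\cdot\|$. Let $\mathcal G$ be the space of finite-norm gradients of single-valued functions. We use two facts.

(i) *Gradients of smooth functions that vanish near the walls are dense in $\mathcal G$.* To see this, truncate the function at a large value, cut it off in a layer of width $d$ along the walls, and smooth it. Differentiating the cutoff costs $O(d^{-2}\int_{\rm layer}n)$. This tends to zero by Hardy's inequality, because $\sqrt n$ vanishes on the walls and has a square-integrable gradient. Consequently, every finite-norm $\mathbf y$ with $\nabla\cdot(n\mathbf y)=0$ is orthogonal to $\mathcal G$.

(ii) *The fields $\mathbf j/n$ are dense in $\mathcal G^\perp$, where $\mathbf j=\hat{\mathbf z}\times\nabla s$ and $s$ is smooth and constant near each wall.* Indeed, a field is orthogonal to all of them exactly when it has no curl and no circulation, that is, when it lies in $\mathcal G$.

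Thus $\mathcal G$ is closed, $\mathbf w=\nabla\chi+\mathbf v$ is an orthogonal decomposition, and

$$
F[n]=(\mathbf v,\mathbf w),\qquad(\mathbf w,\nabla\chi)=M-F[n]. \tag{13}
$$

### Finite rotation frequency

We prove Theorem 2. Since $\int dX|u|^2=1$ at each $\mathbf r$, the particle current $\mathbf J$ of component $b$ obeys

$$
\frac{m\mathbf J}{\hbar n}=\nabla\Big(\varphi+\mathrm{Im}\!\int\! dX\,c^*u\Big)+\mathrm{Im}\!\int\! dX\,(u-c)^*\nabla u.
$$

The first term lies in $\mathcal G$, because $\int dX|c|^2\le1$, and is therefore orthogonal to $\mathbf v$. The Cauchy-Schwarz inequality applied to the second gives

$$
\Big|m\!\int\mathbf J\cdot\mathbf v\,d^2r\Big|\le\hbar\sqrt{KM\delta}=\frac{\hbar M}{2R_2^2}\sqrt{\epsilon\delta}. \tag{14}
$$

For rigid rotation, the continuity equation reads $\nabla\cdot(\mathbf J-\Omega n\mathbf w)=0$. By (i) and Eq. (13), $\int\mathbf J\cdot\nabla\chi\,d^2r=\Omega(M-F[n])$. Hence

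$$
L=m\!\int\mathbf J\cdot\mathbf w\,d^2r=m\Omega\,(M-F[n])+m\!\int\mathbf J\cdot\mathbf v\,d^2r,
$$

and Eq. (7) follows from Eq. (14).

For optimality, take an ideal gas on a thin ring in a Fock state, with a fraction $x$ of the atoms at angular momentum $\hbar$ and the rest at zero. The density is uniform, so $f_n=1$. With $\varphi=0$ one has $\epsilon=4x$, $\delta=x$ and $L=\hbar Nx$, which saturates Eq. (7).

### Two inequalities on a closed curve

**Lemma.** Let $u(\tau)>0$ be $2\pi$-periodic and continuously differentiable, and let $\langle\cdot\rangle$ denote the average over $\tau$. Put $h=\langle u^{-2}\rangle^{-1}$, $D=\langle u'^2\rangle$ and $V=\langle u^2\rangle-\langle u\rangle^2$. Then

$$
\langle u^2\rangle-h\le\min\{4D,\ 2\pi\sqrt{VD}\}. \tag{15}
$$

*Proof.* The first bound is due to Exner, Harrell and Loss [14], and we include a short proof. Let $\vartheta'=h/(2u^2)$, so that $\vartheta$ advances by $\pi$ in one period. The function $\zeta=ue^{i\vartheta}$ is antiperiodic and has half-integer Fourier frequencies. Therefore $\langle|\zeta'|^2\rangle\ge\langle|\zeta|^2\rangle/4$, which reads $D+h/4\ge\langle u^2\rangle/4$.

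For the second bound, assume that $u$ is not constant, and set

$$
\alpha=\min u,\qquad\beta=\langle u\rangle+\frac{V}{\langle u\rangle-\alpha}.
$$

This choice gives $\langle(u-\alpha)(u-\beta)\rangle=0$, which forces $\beta\le\max u$. The function $g(t)=(1+\alpha/t)(1+\beta/t)$ is decreasing, and $u\ge\alpha$, so

$$
u^2+\frac{\alpha^2\beta^2}{u^2}-\alpha^2-\beta^2=(u-\alpha)(u-\beta)\,g(u)\le(u-\alpha)(u-\beta)\,g(\beta).
$$

The right-hand side has zero average. As in the Shisha-Mond inequality between means [15], we conclude that

$$
\langle u^2\rangle-h\le\alpha^2+\beta^2-\Big(h+\frac{\alpha^2\beta^2}{h}\Big)\le(\beta-\alpha)^2. \tag{16}
$$

Now put $\Delta=(\beta-\alpha)/2$ and $z=(\alpha+\beta)/2-\langle u\rangle$, so that $V+z^2=\Delta^2$. The function $q(t)=V+z(t-\langle u\rangle)$ satisfies

$$
\int_\alpha^\beta q(t)\,dt=2\Delta^3,\qquad\langle q(u)^2\rangle=V\Delta^2.
$$

In one period, $u$ crosses $[\alpha,\beta]$ at least twice. Hence

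$$
4\Delta^3\le2\pi\langle|q(u)\,u'|\rangle\le2\pi\Delta\sqrt{VD}.
$$

This gives $(\beta-\alpha)^2\le2\pi\sqrt{VD}$, and Eq. (16) completes the proof. ∎

### From the many-body response to streamlines

We now prove Eq. (5).

*Step 1: variational principle.* The ground state is positive, nondegenerate and isolated, with energy $E$. Perturbation theory gives

$$
\lim_{\Omega\to0}\frac L\Omega=2\langle\hat L_z\Psi|(H-E)^{-1}|\hat L_z\Psi\rangle=\sup_\zeta\left[4\,\mathrm{Re}\langle\zeta|\hat L_z\Psi\rangle-2\langle\zeta|H-E|\zeta\rangle\right].
$$

Since $\hat L_z\Psi$ is imaginary, we may take $\zeta=i(m/\hbar)\Phi\Psi$ with $\Phi(\mathbf r_1,\dots,\mathbf r_N)$ real. After integration by parts, the bracket equals $m\int\Psi^2\sum_i(2\mathbf w_i\cdot\nabla_i\Phi-|\nabla_i\Phi|^2)$. This yields the variational principle underlying Leggett's work [1,3]:

$$
Mf=\inf_\Phi\int\Psi^2\sum_i|\mathbf w_i-\nabla_i\Phi|^2. \tag{17}
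$$

Restricting to $\Phi=\sum_i\chi(\mathbf r_i)$ gives $f\le f_n$. For a lower bound, minimize each term of the sum separately, with the other atoms held fixed. Since $N\Psi^2=nu^2$,

$$
Mf\ge\int dX\,F\big[n\,u^2(\cdot,X)\big]. \tag{18}
$$

*Step 2: streamlines.* Leggett's lower bound divides the fluid into independent parallel tubes. We use instead the streamlines of a current $\mathbf j=\hat{\mathbf z}\times\nabla s$ as in (ii), the same for every $X$.

By Sard's theorem, almost every level set of $s$ consists of finitely many simple closed curves $\Gamma$, which we orient along $\mathbf j$. Write $\int d\Gamma$ for the integral over levels and the sum over their curves. By the coarea formula, $\int d\Gamma\oint dl/|\mathbf j|$ is the area integral over the region where $\mathbf j\ne0$. On each curve define

$$
C=\oint\mathbf w\cdot d\mathbf l,\qquad\rho=\oint\frac{|\mathbf j|}{n}\,dl,\qquad\kappa=\min\Big\{\frac{C^2}{\rho},\,|C|\Big\}.
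$$

Since $|C|$ is twice the enclosed area, $|C|\le2\pi R_2^2$. Parametrize the curve by $d\tau=2\pi|\mathbf j|\,dl/(n\rho)$. Gradients have no circulation, so for every $\Phi$ the Cauchy-Schwarz inequality gives

$$
C^2\le\rho\,\langle u^{-2}\rangle\oint nu^2\,|\mathbf w-\nabla\Phi|^2\frac{dl}{|\mathbf j|}.
$$

Hence $F[nu^2]\ge\int d\Gamma\,\kappa h$. Using Eq. (18) and $\int dX\,u^2=1$, we obtain

$$
Mf\ge\int d\Gamma\,\kappa-\mathcal E,\qquad\mathcal E=\int dX\!\int d\Gamma\,\kappa\,\big(\langle u^2\rangle-h\big). \tag{19}
$$

*Step 3: the error term.* On each curve, the quantities in the Lemma obey

$$
D\le\frac{\rho}{4\pi^2}\oint n|\nabla u|^2\frac{dl}{|\mathbf j|},\qquad V\le\langle(u-c)^2\rangle=\frac1\rho\oint n(u-c)^2\Big|\frac{\mathbf j}{n}\Big|^2\frac{dl}{|\mathbf j|}.
$$

The first bound of the Lemma, with $\kappa\le4\pi^2R_2^4/\rho$, gives

$$
\mathcal E\le4R_2^4K=M\epsilon. \tag{20}
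$$

The second, with $\kappa\le2\pi R_2^2$ and the Cauchy-Schwarz inequality over $X$ and $\Gamma$, gives

$$
\mathcal E\le2\pi R_2^2\Big(K\int n_d\,|\mathbf j/n|^2\,d^2r\Big)^{1/2}. \tag{21}
$$

*Step 4: the optimal current.* Let $\mathbf j/n\to\mathbf v$ in norm, as (ii) allows. Since $n_d\le4n$, the right-hand side of Eq. (21) tends to $\pi M\sqrt{\epsilon\delta}$.

For the main term, $C^2/\rho\ge2C-\rho$ implies $\kappa\ge C-|C-\rho|$. Also $C-\rho=\oint(\mathbf v-\mathbf j/n)\cdot d\mathbf l$ on almost every curve. Therefore

$$
\int d\Gamma\,\kappa\ \ge\ (\mathbf j/n,\mathbf w)-\|\mathbf j/n\|\,\|\mathbf v-\mathbf j/n\|\ \longrightarrow\ F[n].
$$

Equations (19)–(21) now give Eq. (5). ∎

*Proof of the Corollary.* Complete condensation implies $n/N\to\phi_0^2$ in $L^1$. Inserting a fixed smooth one-body phase in Eq. (17), and then optimizing it with (i), bounds $\limsup f$ by the claimed value.

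For the reverse inequality, repeat Steps 2 and 3 per atom, with reference density $\phi_0^2$, $u=\Psi/\phi_0$, $c=\int\phi_0\Psi\,d^2r$ and a fixed $\mathbf j$. Now $\int dX\,u^2=n/(N\phi_0^2)$ tends to one in measure. By Fatou's lemma, the lower limit of the main term is at least $\int d\Gamma\,\kappa$.

On the support of $\mathbf j$, both $\mathbf j/\phi_0^2$ and $\nabla\ln\phi_0$ are bounded. In Eq. (21), restricted to that support, the kinetic factor therefore stays bounded while the depletion factor tends to zero. Step 4 completes the proof. ∎

### Optimality of the bracket

Let $y(\theta)>0$ be such that $y^2$ is a trigonometric polynomial with mean one and minimal period $2\pi$. Let $h$, $D$ and $V$ now refer to $y$. Choose a multiple $S$ of $N_v$ that exceeds the degree of $y^2$, and put $y_k(\theta)=y(\theta-2\pi k/S)$. Define

$$
P_k=\prod_{i=1}^N\sigma^2(r_i)\,y_k^2(\theta_i),\qquad\Psi^2=\frac1S\sum_{k=1}^SP_k. \tag{22}
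$$

This positive, $N_v$-fold symmetric function is the ground state for the bounded potential $U=(\hbar^2/2m)\sum_i\nabla_i^2\Psi/\Psi$. Its density is $N\sigma^2$, so $f_n=1$ and $\mathbf v=\mathbf w$.

Convexity of $\int|\partial_\theta\sqrt P|^2r^{-2}$ as a functional of $P$ gives $\epsilon\le4(R_2/R_1)^4D$. The Cauchy-Schwarz inequality gives

$$
\Psi(\mathbf r,X)\,\Psi(\mathbf r',X)\ge\frac1S\sum_k\sqrt{P_k(\mathbf r,X)\,P_k(\mathbf r',X)}.
$$

Hence $\int dX\,c^2\ge\langle y\rangle^2$, and $\delta=1-\int dX\,c^2\le V$.

To bound $f$, insert in Eq. (17) the trial function

$$
\Phi=\sum_kp_k\sum_i\chi_k(\theta_i),\qquad p_k=\frac{P_k}{\sum_lP_l},\qquad\chi_k'=R_2^2\Big(1-\frac{h}{y_k^2}\Big).
$$

By convexity, the terms in which $p_k$ is not differentiated contribute at most

$$
\frac NM\int\sigma^2y_1^2\,|\mathbf w-\nabla\chi_1|^2\,d^2r
$$

to $f$. This is independent of $N$ and tends to $h$ as $R_1\to R_2$.

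The remaining terms contain $\nabla_ip_k=\sum_{l\ne k}p_kp_l\nabla_i\ln(P_k/P_l)$. Their squared norm is bounded by a polynomial in $N$ times

$$
\sum_{k\ne l}\int\Psi^2p_kp_l\le\sum_{k\ne l}\int\sqrt{P_kP_l}=\sum_{k\ne l}\langle y_ky_l\rangle^N,
$$

which decays exponentially. Taking $N\to\infty$ and then $R_1\to R_2$, we obtain in the limit

$$
f_n-f\ge1-h,\qquad\epsilon\le4D,\qquad\delta\le V. \tag{23}
$$

For $y^2=1+\eta\cos\theta$, one has $1-h=4D=1-\sqrt{1-\eta^2}$. The coefficient of $\epsilon$ in Eq. (5) is therefore optimal.

Next, let $y$ approximate the normalized function proportional to $1-e^{-\lambda|\theta|}$ on $|\theta|\le\pi$, in the Sobolev norm $H^1$. Then $h\to0$. For large $\lambda$, $V\simeq1/(2\pi\lambda)$ and $D\simeq\lambda/(2\pi)$, so $2\pi\sqrt{VD}\to1$. The coefficient $\pi$ is therefore optimal as well. In this family, both $f$ and the depletion tend to zero. ∎

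### Annuli of finite width

*Proof of Eq. (10).* Drop the radial derivative in Eq. (2). On each circle, the Cauchy-Schwarz inequality gives

$$
\int n\Big(r-\frac{\partial_\theta\chi}{r}\Big)^2d\theta\ge\frac{(2\pi r)^2}{\int d\theta/n}.
$$

Integration with weight $r\,dr$ yields $\tilde f^-$. For $\chi=\chi(\theta)$, the functional in Eq. (2) equals

$$
\int\Big[\mu_3-\frac{\mu_1^2}{\mu_{-1}}+\mu_{-1}\Big(\chi'-\frac{\mu_1}{\mu_{-1}}\Big)^2\Big]d\theta.
$$

Its minimum subject to $\int\chi'\,d\theta=0$ is $M\tilde f^+$.

*Proof of Eq. (11).* By (i), the field $\mathbf y=\hat{\mathbf z}\times\nabla n/n$ is orthogonal to $\mathcal G$. It satisfies

$$
(\mathbf y,\mathbf v)=(\mathbf y,\mathbf w)=\int\mathbf r\cdot\nabla n\,d^2r=-2N,\qquad\|\mathbf y\|^2=4\int|\nabla\sqrt n|^2d^2r.
$$

Thus $F[n]=\|\mathbf v\|^2\ge N^2/\int|\nabla\sqrt n|^2d^2r$. Apply this to each density $N\Psi^2(\cdot,X)$ in Eq. (18), and use the Cauchy-Schwarz inequality in $X$. The result is $Mf\ge N^2/(2mT/\hbar^2)$.

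*Failure of $f^-$.* In Eq. (12), let $\eta(r)$ be smooth, nondecreasing, nonconstant and flat near the walls. Then $\sqrt n$ is the GP ground state in the bounded potential $\hbar^2\nabla^2\sqrt n/(2m\sqrt n)-g_{bb}n$, as it also is for constant $\eta$. The trial function

$$
\chi=r^2\int_0^\theta\Big[1-\frac{\sqrt{1-\eta^2}}{1+\eta\cos N_v\theta'}\Big]d\theta'
$$

is single valued and has $\partial_r\chi=O(1/N_v)$. Therefore

$$
\limsup_{N_v\to\infty}f_n\le\frac{\int\sigma^2r^2\sqrt{1-\eta^2}\,d^2r}{\int\sigma^2r^2\,d^2r}<\int\sigma^2\sqrt{1-\eta^2}\,d^2r=f^-.
$$

The strict inequality is Chebyshev's, since $r^2$ increases with $r$ while $\sqrt{1-\eta^2}$ decreases.

---

### References

[1] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] S. Stringari, Phys. Rev. Lett. **76**, 1405 (1996).

[3] A. J. Leggett, J. Stat. Phys. **93**, 927 (1998).

[4] W. M. Saslow, Phys. Rev. Lett. **36**, 1151 (1976).

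[5] G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023); J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. **131**, 163401 (2023).

[6] F. Rabec *et al.*, *Superfluid fraction of a 2D Bose-Einstein condensate in a triangular lattice*, arXiv:2511.04575.

[7] A. Richaud and P. Massignan, *Probing superfluidity with quantum vortex necklaces*, arXiv:2505.16728.

[8] D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, Phys. Rev. A **111**, L011302 (2025); arXiv:2603.29603.

[9] L. Pizzino, H. Pan, T. Giamarchi, and H. Yao, *Leggett's bound and superfluidity in strongly interacting bosons*, arXiv:2512.14346.

[10] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. B **66**, 134529 (2002).

[11] M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, *Superfluid behavior of a Bose-Einstein condensate in a random potential*, arXiv:1407.3568.

[12] N. Preti *et al.*, *Single-fluid model for rotating annular supersolids and its experimental implications*, arXiv:2510.26753.

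[13] S. M. Roccuzzo, A. Gallemí, A. Recati, and S. Stringari, Phys. Rev. Lett. **124**, 045702 (2020).

[14] P. Exner, E. M. Harrell, and M. Loss, Oper. Theory Adv. Appl. **108**, 47 (1999); see also J. Dolbeault, M. J. Esteban, A. Laptev, and M. Loss, *Magnetic rings*, arXiv:1801.03810.

[15] O. Shisha and B. Mond, *Bounds on differences of means*, in *Inequalities* (Academic Press, New York, 1967).
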